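\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newenvironment{enonce}[2]{\par\medskip\noindent{\bf #1} (#2).\ \itshape}{\par\medskip}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\pare}[1]{\left(#1\right)}
\newcommand{\cro}[1]{\left[#1\right]}
\newcommand{\nor}[1]{\lVert #1\rVert}
\newcommand{\va}[1]{\lvert #1\rvert}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\LL{\mathcal{L}}
\def\XX{\mathcal{X}}
\def\RR{\mathcal{R}}
\def\ind{\mathbf{1}}
\def\Id{\mathrm{Id}}
\def\bX{\bar{\XX}}
\def\brX{\breve{\XX}}
\def\bLL{\bar{\LL}}
\def\ba{\bar{\alpha}}
\def\bw{\bar{w}}
\def\baf{\bar{f}}
\def\brf{\breve{f}}
\def\bR{\bar{R}}
\def\brR{\breve{R}}

\begin{document}

\title{Intertwining wavelets through the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94A12, 05C81, 15A15, 60J28}
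\keywords{Graph wavelets, intertwining, Jackson inequality, harmonic extension, random spanning forests.}

\begin{abstract}
We give a short, self-contained proof of the main results of Avena, Castell, Gaudilli\`ere and M\'elot on intertwining wavelets. Their reconstruction operators and their coarse generator factor through the Green matrix and the harmonic extension of the set of kept vertices. This yields the reconstruction formula, the $\ell_p$ bounds and the Jackson-type inequality, with the original constants. One identity between the means of the same two matrices yields all the estimates on the random downsampling, without Wilson's algorithm, bijections between forests or spectral theory. We also obtain a Jackson inequality with no remainder term, and we correct a boundary term in one of the averaged estimates.
\end{abstract}

\maketitle

\section{Introduction}

A multiresolution analysis splits a signal into a coarse part and details, and then treats the coarse part in the same way. On a weighted graph this calls for a set of kept vertices, a graph on these vertices, and filters. Avena, Castell, Gaudilli\`ere and M\'elot \cite{ACGM} obtain them from a random forest, a Schur complement and a resolvent. The purpose of this paper is to simplify the proof of their main results. We first recall the construction.

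\subsection{Intertwining wavelets on graphs.}
\label{setting.sec}
Let $\XX$ be a set of $n\geq 2$ vertices, and let $\LL$ be the generator of an irreducible Markov process $X$ on $\XX$, reversible with respect to a probability measure $\mu$. Write $w(x,y)=\LL(x,y)$ for $x\neq y$, and
\[
w(x)=-\LL(x,x)\,,\qquad \alpha=\max_x w(x)\,,\qquad P=\Id+\LL/\alpha\,.
\]
Take a non-empty set $\bX\subset\XX$ with complement $\brX$, and a parameter $q'>0$. The coarse generator and the low-pass filter are
\[
\bLL=\LL_{\bX\bX}+\LL_{\bX\brX}(-\LL_{\brX\brX})^{-1}\LL_{\brX\bX}\,,\qquad
\Lambda=K_{\bX\XX}\,,\quad\text{where } K=(\Id-\LL/q')^{-1}\,,
\]
and subscripts denote submatrices. A signal $f$ is encoded by its approximation $\baf=\Lambda f$ and its detail $\brf=(Kf-f)|_{\brX}$. Set $\bw(x)=-\bLL(x,x)$, and let $H_{\bX}$ be the hitting time of $\bX$ by $X$. The bounds involve three numbers:
\[
\ba=\max_{x\in\bX}\bw(x)\,,\qquad
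\frac1\beta=\max_{x\in\bX}\sum_{z}P(x,z)E_z[H_{\bX}]\,,\qquad
\frac1\gamma=\max_{x\in\XX}E_x[H_{\bX}]\,.
\]

The set $\bX$ is chosen at random as follows. A spanning oriented forest with root set $S$ is a map $\phi:\XX\setminus S\to\XX$ with no cycle; in particular $S\neq\emptyset$. For $q>0$, let $\P_q$ give such a forest the probability
\[
\frac{q^{\va S}}{Z(q)}\prod_{x\notin S}w(x,\phi(x))\,,
\]
where $Z(q)$ is the normalizing constant. Under $\P_q$, the set $\bX$ is the root set. We write $\E_q[Y;A]$ for $\E_q[Y\ind_A]$.

\subsection{Our approach.}
Throughout the paper, functions and matrices indexed by subsets of $\XX$ are extended by zero. Thus all matrices are $n\times n$, and $\Id_A$ is the multiplication by $\ind_A$. We work with
\[
G=(-\LL_{\brX\brX})^{-1}\qquad\text{and}\qquad Q=\Id+G\LL\,,
\]
the Green matrix and the harmonic extension for the Dirichlet problem with boundary $\bX$. The results for a fixed $\bX$ come from three factorizations, of the coarse generator and of the two reconstruction operators:
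\begin{equation}
\label{factor.eq}
\bLL=\LL Q\,,\qquad \bR=K^{-1}Q\,,\qquad \brR=-q'K^{-1}G\,.
\end{equation}
The results for the random $\bX$ come from the identity
\begin{equation}
\label{key.eq}
q\,\E_q\cro{G\,;\va{\bX}=m}=\E_q\cro{Q\,;\va{\bX}=m+1}\,,\qquad 1\leq m\leq n\,.
\end{equation}
Its row sums give the estimate on $\gamma$. After multiplication by $\LL$, its row sums give the estimate on $\beta$ and its diagonal gives the estimate on $\ba$. The last two computations together control the size of $\bX$.

\subsection{Description of the results.}
The main result of \cite{ACGM} is a group of statements, announced in Section 1.4 there, and we treat all of them. We refer to the arXiv version. The norm bounds are displayed here for $p=\infty$, and are proved below for every $p\in[1,\infty]$.

\begin{enonce}{Reconstruction formula}{Proposition \ref{rec.prop}}
Every signal satisfies $f=\bR\baf+\brR\brf$, with
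\begin{equation}
\label{R.def}
\bR=\begin{pmatrix}\Id_{\bX}-\bLL/q'\\[2pt] (-\LL_{\brX\brX})^{-1}\LL_{\brX\bX}\end{pmatrix},\qquad
\brR=\begin{pmatrix}\LL_{\bX\brX}(-\LL_{\brX\brX})^{-1}\\[2pt] -\Id_{\brX}-q'(-\LL_{\brX\brX})^{-1}\end{pmatrix}.
\end{equation}
\end{enonce}

\begin{enonce}{Operator norms and intertwining error}{Propositions \ref{norm.prop} and \ref{inter.prop}}
\[
\nor{\bR}_\infty\leq 1+\frac{2\ba}{q'}\,,\qquad
\nor{\brR}_\infty\leq\max\pare{\frac\alpha\beta,1+\frac{q'}\gamma}\,,\qquad
\nor{\bLL\Lambda-\Lambda\LL}_\infty\leq 2q'\frac\alpha\beta\,.
\]
\end{enonce}

\begin{enonce}{Multilevel bounds}{Propositions \ref{analysis.prop} and \ref{jackson.prop}}
After any number of steps, the analysis operator has $\ell_\infty$ norm at most $2$, and the approximation error is at most $C_1\nor{\LL f}_\infty+C_2\nor f_\infty$, with the explicit constants of \cite{ACGM}.
\end{enonce}

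\begin{enonce}{Cardinality estimates}{Proposition \ref{card.prop}}
For $r\in[0,1]$ and $\RR_r=\{x: w(x)\geq r\alpha\}$,
\[
\E_q\cro{\va{\bX}}\geq\frac{nq}{q+\alpha}\,,\qquad
\E_q\cro{\va{\brX\cap\RR_r}}\geq\va{\RR_r}\frac{r\alpha}{q+2\alpha}\,.
\]
\end{enonce}

\begin{enonce}{Estimates on $\ba$, $\beta$, $\gamma$}{Proposition \ref{abc.prop}}
\begin{equation}
\label{abc.eq}
\begin{gathered}
\E_q[\ba]\geq q\,\E_q\cro{\frac{\va{\brX}}{\va{\bX}+1}}\,,\qquad
\E_q\cro{\frac1\beta}\geq\E_q\cro{\frac{\va{\brX}}{\alpha\va{\bX}}}\,,\\
\E_q\cro{\frac1\gamma}\geq\frac1q\,\E_q\cro{\frac{n}{\va{\brX}+1}\,;\va{\bX}\geq2}\,.
\end{gathered}
\end{equation}
\end{enonce}

Only the last inequality differs from \cite{ACGM}, where the restriction to $\va{\bX}\geq2$ is missing. It is false without this restriction, as we show in Section \ref{abc.sec}. Our proof also gives a Jackson inequality with no term in $\nor f$, see \eqref{jackson2.eq}.

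\subsection{Related works.}
The only earlier proof of this group of results known to us is that of \cite{ACGM}; the construction is reviewed in \cite{survey}. For the random set, that proof imports from \cite{AG} the determinantal structure of the roots, the law of their number and a forest formula for the Green function, which are obtained there by Wilson's algorithm. It then uses a spectral decomposition for the cardinality, and three bijections between families of forests for $\ba$ and $\beta$. All this is replaced here by \eqref{key.eq}. For a fixed set, it uses eigenvalue bounds for Schur complements to get a basis, a block inversion to reconstruct, and separate convexity computations for the various norms. These are replaced by \eqref{factor.eq} and by a list of row sums. We keep two things from \cite{ACGM}: the expression of the intertwining error, and the decomposition over the levels in Jackson's inequality.

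Our tools are classical. Lemma \ref{schur.lem} is Schur's test. Lemma \ref{dirichlet.lem} is the algebra of Kron reduction, in which our matrix $M$ is called the accompanying matrix \cite{DB}; see \cite{SFV} for its earlier use in graph signal processing. Lemma \ref{forest.lem} is Kirchhoff's matrix-forest theorem \cite{Ch}, with a well-known proof. We prove all three, so that no outside result on forests is needed.

We do not claim \eqref{key.eq} as a new fact about forests. It is implicit in the tree formulas of Freidlin and Wentzell \cite{FW}, and it is closely related to the recursion of Agaev and Chebotarev for forest matrices \cite{AC}. The factorization of the Green function in its proof is standard, and appears in this context in \cite[Section 2]{PT}. A similar mean of inverse submatrices is computed in \cite{MDK} for determinantal sampling. The hitting time formula \eqref{g.eq} is due to Avena and Gaudilli\`ere \cite{AG}, who also computed the mean return time to the roots. Our contribution is to derive all the results above from \eqref{factor.eq} and \eqref{key.eq}.

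\subsection{Organization of the paper.}
Section \ref{prelim.sec} collects the properties of $G$ and $Q$. Section \ref{forest.sec} proves \eqref{key.eq} and the cardinality estimates. Section \ref{filter.sec} deals with one step of the scheme, and Section \ref{multi.sec} with its iteration. Section \ref{abc.sec} concludes with $\ba$, $\beta$ and $\gamma$.

\section{Notations and preliminary results.}
\label{prelim.sec}

\subsection{Matrices and norms.}
For $p\in[1,\infty]$, with conjugate exponent $p^*$, the symbol $\nor\cdot_p$ stands for the norm of $\ell_p(\XX,\mu)$ and for the associated operator norm. The adjoint of a matrix $N$ is $N^*(x,y)=\mu(y)N(y,x)/\mu(x)$, so that $\LL^*=\LL$. Recall that $\nor N_\infty=\max_x\sum_y\va{N(x,y)}$ and $\nor N_1=\nor{N^*}_\infty$.

\begin{lem}
\label{schur.lem}
For any matrix $N$, $\nor N_p\leq\nor N_\infty^{1/p^*}\nor{N^*}_\infty^{1/p}$.
\end{lem}
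\begin{proof}
For $p<\infty$, H\"older's inequality gives $\va{Nu(x)}^p\leq\nor N_\infty^{p-1}\sum_y\va{N(x,y)}\va{u(y)}^p$. Multiply by $\mu(x)$ and sum over $x$.
\end{proof}

\noindent{\it Remark:} In \cite{ACGM}, a function $u$ on $A\subset\XX$ has norm $\mu(A)^{-1/p}\nor u_p$. An operator $N$ from functions on $A$ to functions on $B$ then has norm $(\mu(A)/\mu(B))^{1/p}\nor N_p$. This accounts exactly for the powers of $\mu(\bX)$, $\mu(\brX)$ and $\mu(\XX_i)$ in the statements of \cite{ACGM}, which are equivalent to those below.

\subsection{Green matrix and Schur complement.}
Let $\bX$ be non-empty, and set $M=\LL_{\bX\brX}G$. If $\bX=\XX$, then $G=M=0$, $Q=\Id$ and $\bLL=\LL$.

\begin{lem}
\label{dirichlet.lem}
The matrices $G=G^*$ and $M$ are well defined and have non-negative entries, with row sums
\begin{equation}
\label{rows.eq}
G\ind(x)=E_x[H_{\bX}]\,,\qquad M\ind(x)=\alpha\ind_{\bX}(x)\sum_zP(x,z)E_z[H_{\bX}]\,.
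\end{equation}
The matrix $Q$ is stochastic, $\bLL$ is an irreducible reversible generator on $\bX$, and
\begin{gather}
\LL G=M-\Id_{\brX}\,,\qquad Q=\Id_{\bX}+M^*=Q\,\Id_{\bX}\,,\label{LG.eq}\\
\bLL=\LL+\LL G\LL=\LL Q=Q^*\LL\,.\label{Lbar.eq}
\end{gather}
\end{lem}
\begin{proof}
The process $X$ is the chain with transition matrix $P$, making its steps at rate $\alpha$. By irreducibility the powers of $P_{\brX\brX}$ decay geometrically, so $\LL_{\brX\brX}$ is invertible and $G=\alpha^{-1}\sum_{k\geq0}(P_{\brX\brX})^k$. Thus $G$ is non-negative and self-adjoint, and $\alpha G\ind$ is the mean number of steps needed to reach $\bX$. As $M=\alpha P_{\bX\brX}G$, we get $M\geq 0$ and \eqref{rows.eq}. The same series shows that
\[
\Id_{\bX}+\bLL/\alpha=P_{\bX\bX}+\sum_{k\geq0}P_{\bX\brX}(P_{\brX\brX})^kP_{\brX\bX}
\]
is the transition matrix of the chain watched on $\bX$. It is stochastic, irreducible and self-adjoint.

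The rows of $\LL G$ in $\bX$ form $M$, and those in $\brX$ form $-\Id_{\brX}$. Taking adjoints gives the rest of \eqref{LG.eq}. Hence $Q\geq0$, and $Q\ind=\ind$ because $\LL\ind=0$. Finally, $\LL+\LL G\LL=\LL Q=Q^*\LL$ by the definition of $Q$. This matrix vanishes outside $\bX\times\bX$ since $Q=Q\,\Id_{\bX}$, and its $\bX\times\bX$ block is $\bLL$.
\end{proof}

\section{Random spanning forests and downsampling.}
\label{forest.sec}

\subsection{The law of the roots.}

\begin{lem}
\label{forest.lem}
For $S\subset\XX$ and $T=\XX\setminus S$, $\P_q[\bX=S]=q^{\va S}\det(-\LL_{TT})/Z(q)$. Here the determinant has size $\va T$, and equals $1$ if $T=\emptyset$.
\end{lem}
\begin{proof}
Row $x$ of $-\LL_{TT}$ is the restriction to $T$ of $\sum_{y\neq x}w(x,y)(\delta_x-\delta_y)$. By multilinearity,
\[
\det(-\LL_{TT})=\sum_{\phi}\det(\Id_T-N_\phi)\prod_{x\in T}w(x,\phi(x))\,,
\]
where $\phi:T\to\XX$ has no fixed point and $N_\phi(x,y)=\ind_{\phi(x)=y}$ for $x,y\in T$. If $\phi$ has a cycle, the rows of $\Id_T-N_\phi$ along this cycle add up to zero. Otherwise $N_\phi$ is nilpotent, and $\det(\Id_T-N_\phi)=1$.
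\end{proof}

\subsection{Adding one root.}

\begin{prop}
\label{key.prop}
Identity \eqref{key.eq} holds. Consequently, for $x\in\XX$ and $1\leq m\leq n$,
\begin{align}
\E_q\cro{G\ind(x)\,;\va{\bX}=m}&=q^{-1}\,\P_q\cro{\va{\bX}=m+1}\,,\label{g.eq}\\
\E_q\cro{M\ind(x)\,;\va{\bX}=m}&=\P_q\cro{x\notin\bX,\ \va{\bX}=m}\,,\label{b.eq}\\
\E_q\cro{\bw(x)\,;\va{\bX}=m+1}&=q\,\P_q\cro{x\notin\bX,\ \va{\bX}=m}\,.\label{a.eq}
\end{align}
Equality \eqref{a.eq} also holds for $m=0$.
\end{prop}
\begin{proof}
Write $G_S$ and $Q_S$ for the values of $G$ and $Q$ when $\bX=S$. Let $S\neq\emptyset$, $y\notin S$, $S'=S\cup\{y\}$ and $u=G_S(\cdot,y)$. By \eqref{LG.eq}, $\LL u$ vanishes outside $S'$. Hence $G_{S'}\LL u=0$, that is, $u=Q_{S'}u$. Since $Q_{S'}=Q_{S'}\Id_{S'}$ and $u$ vanishes on $S$, this reads $u=u(y)\,Q_{S'}(\cdot,y)$. By Cramer's rule and Lemma \ref{forest.lem},
\[
u(y)=G_S(y,y)=\frac{\P_q[\bX=S']}{q\,\P_q[\bX=S]}\,.
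\]
Therefore
\[
q\,\P_q[\bX=S]\,G_S(\cdot,y)=\P_q[\bX=S']\,Q_{S'}(\cdot,y)\,.
\]
Sum over the sets $S\not\ni y$ of size $m$. The result is column $y$ of \eqref{key.eq}, because $G(\cdot,y)=0$ when $y\in\bX$, and $Q(\cdot,y)=0$ when $y\notin\bX$.

The row sums of \eqref{key.eq} give \eqref{g.eq}. Multiplying \eqref{key.eq} by $\LL$ on the left, we get from \eqref{LG.eq} and \eqref{Lbar.eq}
\[
q\,\E_q\cro{M-\Id_{\brX}\,;\va{\bX}=m}=\E_q\cro{\bLL\,;\va{\bX}=m+1}\,.
\]
The row sums now give \eqref{b.eq}, as $\bLL\ind=0$. The diagonal gives \eqref{a.eq}, as $M$ has zero diagonal. For $m=0$ both sides of \eqref{a.eq} vanish, since $\bX$ is never empty and a generator on one point is zero.
\end{proof}

\subsection{The number of kept vertices.}

\begin{prop}
\label{card.prop}
For every $x\in\XX$,
\begin{equation}
\label{point.eq}
\frac{w(x)}{q+\alpha+w(x)}\leq\P_q[x\notin\bX]\leq\frac{w(x)}{q+w(x)}\,.
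\end{equation}
Hence, for $r\in[0,1]$,
\[
\E_q\cro{\va{\bX}}\geq\frac{nq}{q+\alpha}\,,\qquad
\E_q\cro{\va{\brX}}\geq\frac{\mathrm{Trace}(-\LL)}{q+2\alpha}\,,\qquad
\E_q\cro{\va{\brX\cap\RR_r}}\geq\va{\RR_r}\frac{r\alpha}{q+2\alpha}\,.
\]
\end{prop}
\begin{proof}
For $x\in\bX$, \eqref{Lbar.eq} gives $w(x)-\bw(x)=\sum_{z\in\brX}M(x,z)w(z,x)$. Since $0\leq w(z,x)\leq\alpha$,
\[
\bw(x)\leq w(x)\ind_{\bX}(x)\leq\bw(x)+\alpha M\ind(x)\,.
\]
This remains true for $x\notin\bX$, where all terms vanish. Take expectations and use \eqref{b.eq} and \eqref{a.eq}, summed over $m$. With $\theta=\P_q[x\notin\bX]$ we obtain $q\theta\leq w(x)(1-\theta)\leq(q+\alpha)\theta$, which is \eqref{point.eq}. The other bounds follow by summing over $x$ and using $w(x)\leq\alpha$.
\end{proof}

\section{The filtering procedure.}
\label{filter.sec}

In this section $\bX$ is any set with $\emptyset\subsetneq\bX\subsetneq\XX$. The matrix $K=\int_0^\infty q'e^{-q't}e^{t\LL}\,dt$ is stochastic and self-adjoint, and $\LL K=K\LL=q'(K-\Id)$. Thus
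\begin{equation}
\label{coef.eq}
\baf=\Id_{\bX}Kf\,,\qquad q'\brf=\Id_{\brX}\LL Kf\,.
\end{equation}

\subsection{The reconstruction formula.}

\begin{prop}[Reconstruction formula]
\label{rec.prop}
For every $f$, $f=\bR\baf+\brR\brf$. In particular the scaling functions and wavelets, which are the densities with respect to $\mu$ of the rows of $K-\Id_{\brX}$, form a basis of $\ell_2(\XX,\mu)$.
\end{prop}
\begin{proof}
By Lemma \ref{dirichlet.lem}, the matrices \eqref{R.def} are
\begin{equation}
\label{blocks.eq}
\begin{aligned}
\bR&=(\Id_{\bX}-\bLL/q')+M^*=Q-\LL Q/q'=K^{-1}Q\,,\\
\brR&=M-(\Id_{\brX}+q'G)=\LL G-q'G=-q'K^{-1}G\,.
\end{aligned}
\end{equation}
Using \eqref{coef.eq}, $Q\,\Id_{\bX}=Q$ and $G\,\Id_{\brX}=G$, we find
\[
\bR\baf+\brR\brf=K^{-1}(Q-G\LL)Kf=f\,.
\]
So the square matrix $K-\Id_{\brX}$, which maps $f$ to $\baf+\brf$, is injective, hence invertible.
\end{proof}

\subsection{Approximation and detail operator norms.}
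We have $\nor K_\infty=1$, and Lemma \ref{dirichlet.lem} gives
\[
\nor G_\infty=\frac1\gamma\,,\quad \nor{\bLL}_\infty=2\ba\,,\quad \nor M_\infty=\frac\alpha\beta\,,\quad
\nor{Q^*}_\infty=1+\frac\alpha\beta\,,\quad \nor{M^*}_\infty\leq\nor Q_\infty=1\,.
\]
By Lemma \ref{schur.lem}, for every $p$,
\begin{equation}
\label{norms.eq}
\begin{gathered}
\nor K_p\leq1\,,\qquad \nor G_p\leq1/\gamma\,,\qquad \nor{\bLL}_p\leq2\ba\,,\\
\nor M_p\leq(\alpha/\beta)^{1/p^*}\,,\qquad \nor{M^*}_p\leq(\alpha/\beta)^{1/p}\,,\qquad
\nor{Q^*}_p\leq(1+\alpha/\beta)^{1/p^*}\,.
\end{gathered}
\end{equation}

\begin{prop}[Approximation and detail operator norms]
\label{norm.prop}
For $1\leq p\leq\infty$,
\[
\nor{\bR}_p\leq\cro{\pare{1+\frac{2\ba}{q'}}^p+\frac\alpha\beta}^{1/p},\qquad
\nor{\brR}_p\leq\cro{\pare{\frac\alpha\beta}^{p/p^*}+\pare{1+\frac{q'}\gamma}^p}^{1/p},
\]
where for $p=\infty$ the right-hand sides are understood as limits.
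\end{prop}
\begin{proof}
In each line of \eqref{blocks.eq}, the first expression has one term with values supported in $\bX$ and one with values supported in $\brX$. For $p<\infty$ the $p$-th powers of their norms therefore add, and \eqref{norms.eq} applies. Then let $p\to\infty$.
\end{proof}

\subsection{Size of the detail and intertwining error.}

\begin{prop}
\label{inter.prop}
We have $\bLL\Lambda=Q^*K\LL$ and, for $1\leq p\leq\infty$,
\[
\nor{\bLL\Lambda-\Lambda\LL}_p\leq2q'\pare{\frac\alpha\beta}^{1/p^*},\qquad
\nor{\brf}_p\leq\frac{\max_xK(x,\brX)^{1/p}}{q'}\,\nor{\LL f}_p\,.
\]
\end{prop}
\begin{proof}
By \eqref{Lbar.eq}, $\bLL\Lambda=\bLL K=Q^*K\LL$. As $Q^*=\Id_{\bX}+M$, the intertwining error is $MK\LL=q'M(K-\Id)$, and \eqref{norms.eq} gives the first bound. For the second, write $q'\brf=\Id_{\brX}K\LL f$ and apply Lemma \ref{schur.lem} to $\Id_{\brX}K$.
\end{proof}

\section{The multiresolution scheme.}
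\label{multi.sec}

Fix sets $\XX=\XX_0\supsetneq\XX_1\supsetneq\dots\supsetneq\XX_k\neq\emptyset$ and positive numbers $q'_0,\dots,q'_{k-1}$. Start from $\LL_0=\LL$ and $f_0=f$. At step $j$, apply the construction to $(\XX_j,\LL_j,f_j)$, with kept set $\XX_{j+1}$ and parameter $q'_j$. We give the index $j$ to the objects of this step, and set
\[
\LL_{j+1}=\bLL_j\,,\qquad f_{j+1}=\baf_j=\Lambda_jf_j\,,\qquad g_{j+1}=\brf_j\,.
\]
By Lemma \ref{dirichlet.lem}, each $\LL_j$ is irreducible and reversible for the restriction of $\mu$ to $\XX_j$. The total mass of $\mu$ played no role in Section \ref{filter.sec}, whose results therefore hold at every step. In particular $\nor{\Lambda_j}_p\leq1$ and $\nor{f_j}_p\leq\nor f_p$.

\subsection{Analysis operator norm.}
The functions $f_k,g_k,\dots,g_1$ live on disjoint sets, so we can store them in the single function $U_kf=f_k+g_k+\dots+g_1$.

\begin{prop}[Analysis operator norm]
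\label{analysis.prop}
For $1\leq p\leq\infty$, $\nor{U_k}_p\leq2^{1/p^*}(1+k)^{1/p}$.
\end{prop}
\begin{proof}
Since $\nor{g_{j+1}}_\infty\leq2\nor f_\infty$, we have $\nor{U_k}_\infty\leq2$. Moreover,
\[
\nor{f_{j+1}}_1+\nor{g_{j+1}}_1=\nor{K_jf_j-\Id_{\brX_j}f_j}_1\leq\nor{f_j}_1+\nor f_1\,.
\]
Summing over $j$ gives $\nor{U_k}_1\leq1+k$. Conclude by Lemma \ref{schur.lem}.
\end{proof}

\subsection{Approximation error.}

\begin{prop}[Jackson's inequality]
\label{jackson.prop}
Let $1\leq p\leq\infty$, and set
\[
c_j=\frac{\nor{\bR_0}_p\cdots\nor{\bR_{j-1}}_p\,\nor{\brR_j}_p}{q'_j}\,,\qquad
e_j=\nor{\LL_{j+1}\Lambda_j-\Lambda_j\LL_j}_p\,.
\]
Then, for every $f$,
\begin{align}
\nor{f-\bR_0\cdots\bR_{k-1}f_k}_p&\leq\sum_{j=0}^{k-1}c_j\Bigl(\nor{\LL f}_p+\nor f_p\sum_{l<j}e_l\Bigr)\,,\label{jackson.eq}\\
\nor{f-\bR_0\cdots\bR_{k-1}f_k}_p&\leq\nor{\LL f}_p\sum_{j=0}^{k-1}c_j\prod_{l<j}\pare{1+\frac{\alpha_l}{\beta_l}}^{1/p^*}.\label{jackson2.eq}
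\end{align}
\end{prop}
\begin{proof}
Iterating Proposition \ref{rec.prop},
\[
f-\bR_0\cdots\bR_{k-1}f_k=\sum_{j=0}^{k-1}\bR_0\cdots\bR_{j-1}\brR_j\,g_{j+1}\,.
\]
Put $d_j=\nor{\LL_jf_j}_p$. Proposition \ref{inter.prop} gives $\nor{g_{j+1}}_p\leq d_j/q'_j$, so the error is at most $\sum_jc_jd_j$. Now $d_{j+1}=\nor{\LL_{j+1}\Lambda_jf_j}_p$. The definition of $e_j$ gives $d_{j+1}\leq d_j+e_j\nor f_p$, whence \eqref{jackson.eq}. The identity $\LL_{j+1}\Lambda_j=Q_j^*K_j\LL_j$ and \eqref{norms.eq} give $d_{j+1}\leq(1+\alpha_j/\beta_j)^{1/p^*}d_j$, whence \eqref{jackson2.eq}.
\end{proof}

\noindent{\it Remark:} Inequality \eqref{jackson.eq} is that of \cite{ACGM}, whose constants $\bar r_{j,p}$, $\breve r_{j,p}$ and $e_{j,p}$ equal $\nor{\bR_j}_p$, $\nor{\brR_j}_p$ and $e_j$. They are bounded in Propositions \ref{norm.prop} and \ref{inter.prop}. Inequality \eqref{jackson2.eq} involves only the smoothness of $f$, like the classical Jackson inequality, although the intertwining is not exact. For $p=1$ it says that the term in $\nor f_1$ can be deleted from \eqref{jackson.eq}.

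\section{Estimates on $\ba$, $\beta$ and $\gamma$.}
\label{abc.sec}

We return to the root set of the random forest. The following estimates are those that guide the choice of $q$ and $q'$ in \cite{ACGM}.

\begin{prop}
\label{abc.prop}
For $1\leq m\leq n$, and with $m<n$ in the last line,
\begin{align*}
\E_q\cro{\ba\,;\va{\bX}=m}&\geq\E_q\Bigl[\sum_{x\in\bX}\frac{\bw(x)}m\,;\va{\bX}=m\Bigr]
=q\,\frac{n-m+1}m\,\P_q\cro{\va{\bX}=m-1}\,,\\
\E_q\cro{1/\beta\,;\va{\bX}=m}&\geq\E_q\Bigl[\sum_{x\in\bX}\frac{M\ind(x)}{\alpha m}\,;\va{\bX}=m\Bigr]
=\frac{n-m}{\alpha m}\,\P_q\cro{\va{\bX}=m}\,,\\
\E_q\cro{1/\gamma\,;\va{\bX}=m}&\geq\E_q\Bigl[\sum_{x\in\brX}\frac{G\ind(x)}{n-m}\,;\va{\bX}=m\Bigr]
=\frac n{q(n-m)}\,\P_q\cro{\va{\bX}=m+1}\,.
\end{align*}
Consequently, \eqref{abc.eq} holds.
\end{prop}
\begin{proof}
In view of \eqref{rows.eq}, each inequality compares a maximum with an average. The equalities are \eqref{a.eq} at $m-1$, \eqref{b.eq} and \eqref{g.eq}, summed over $x\in\XX$. Summing over $m$ gives \eqref{abc.eq}.
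\end{proof}

\noindent{\it Remark:} In \cite{ACGM} the last line is also used for $m=0$, which removes the restriction to $\va{\bX}\geq2$ from \eqref{abc.eq}. But the event $\va{\bX}=0$ has probability zero and contributes nothing to $\E_q[1/\gamma]$. To see that the restriction is needed, take two vertices with unit rates. Then $\va{\bX}=1$ and $1/\gamma=1$ with probability $2/(q+2)$, and otherwise $\bX=\XX$ and $1/\gamma=0$. Both sides of the last inequality of \eqref{abc.eq} equal $2/(q+2)$. Without the restriction, the right-hand side would be larger by $2/(q(q+2))$.

\end{document}
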